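\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ex{{\mathbb E}}
\newcommand\EE{{\mathcal E}}
\newcommand\MM{{\mathcal M}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\begin{center}{\Large\bf
Spectral gap of the Glauber dynamics\\ of continuous particle systems with attraction
}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent In the Glauber dynamics of a continuous gas, particles die at rate one and are born at a rate which makes a Gibbs measure reversible. For the Lennard-Jones potential, and for many other potentials with attraction, this birth rate is unbounded. We prove that the dynamics has a spectral gap at low activity for every stable pair potential $\phi$ with $e^{-\phi}-1$ integrable. Throughout the low activity-high temperature regime, the gap is bounded below by a universal constant. For superstable, lower regular potentials, we prove a gap for all activities $z<e^{-B-1}/\int(1-e^{-|\phi|})\,dx$, where $B$ is the stability constant. At low temperature, this covers every chemical potential below the ground state energy per particle. The results hold uniformly in the volume and in infinite volume, and they extend to the Metropolis dynamics.
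}
\vspace{3mm}

\noindent{\it MSC:} 60K35, 60J75, 82B21, 82C21, 82C22\vspace{1.5mm}

\noindent{\it Keywords:} Continuous system; Gibbs measure; Glauber dynamics; Lennard-Jones potential; Spectral gap

\section{Introduction}

The Glauber dynamics of a gas in $\R^d$, with activity $z>0$ and pair potential $\phi$, is the birth-and-death process with generator
\begin{equation}\label{gen}
(HF)(\ga)=-\sum_{x\in\ga}\big(F(\ga\setminus x)-F(\ga)\big)
-\int_{\R^d}z\,dx\,e^{-E(x,\ga)}\big(F(\ga\cup x)-F(\ga)\big).
\end{equation}
Here $\ga$ is a locally finite subset of $\R^d$, we write $x$ for $\{x\}$, and $E(x,\ga)=\sum_{y\in\ga}\phi(x-y)$. The operator $H$ is symmetric with respect to a Gibbs measure $\mu$. Finkelshtein, Kondratiev and Lytvynov \cite{FKL} obtained a multiple of $H$ as a scaling limit of generators of Kawasaki dynamics. They worked with an arbitrary stable potential, with stability constant $B$, in the low activity-high temperature regime
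\begin{equation}\label{LAHT}
z\int_{\R^d}|e^{-\phi(x)}-1|\,dx<(2e^{1+2B})^{-1}.
\end{equation}
In \cite[Section~6]{FKL} they asked whether $H$ can have a spectral gap when $\phi$ has a negative part.

For $\phi\ge0$, a gap at low activity was proved in \cite{BCC}, and the bound $1-z\int(1-e^{-\phi})\,dx$ in \cite{KL,Wu}, see also \cite{BCPP}. Much larger activities are now accessible for such potentials \cite{KKO,GJ,KVZ}, and we add nothing in that case.

Two approaches allow attraction. The first assumes local stability, that is, $E(x,\ga)\ge -L$ on admissible configurations. For locally stable potentials of bounded range, Baguley, G\"obel and Pappik \cite{BGP} proved rapid convergence of the birth-and-death process if $ze^{L}\int(1-e^{-|\phi|})\,dx<1$. The second is due to Kondratiev, Kuna and Ohlerich \cite{KKO}. They proved $\|HF\|^2\ge\sigma\langle HF,F\rangle$ on cylinder functions, provided that the kernel
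\[
(1-\sigma)\delta(x-y)+z\,e^{-E(x,\ga)/2}\big(1-e^{-\phi(x-y)}\big)e^{-E(y,\ga)/2}
\]
is positive definite for almost every $\ga$. This applies when $1-e^{-\phi}$ is positive definite, which is compatible with a negative part. They also discuss high temperature perturbations of this class, and their preprint announces such an inequality for general stable potentials. As they point out, one needs essential self-adjointness to pass from it to a gap.

Neither local stability nor the kernel condition holds for the Lennard-Jones potential $\phi(x)=\beta(|x|^{-12}-2|x|^{-6})$, however small $z$ is. Indeed, with positive probability $-E(\cdot,\ga)$ exceeds any given level on any given ball, and $1-e^{-\phi}$ is not positive definite. To our knowledge, no spectral gap has been established for this gas.

We prove the following.
\begin{itemize}
\item For every stable potential, in every dimension, the Glauber dynamics has a gap of at least $1/5000$ in the regime \eqref{LAHT}. The bound which we obtain is explicit, tends to $1$ as $z\to0$, and equals the bound of \cite{KL} if $\phi\ge0$ (Theorem~\ref{thmA}).
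\item For every superstable, lower regular potential, in particular for the Lennard-Jones potential in $\R^2$ and $\R^3$, there is a gap whenever
\begin{equation}\label{PY}
z\,e^{B+1}\int_{\R^d}\big(1-e^{-|\phi(x)|}\big)\,dx<1,
\end{equation}
and in fact in a somewhat larger region (Theorem~\ref{thmB}).
\end{itemize}
Both results hold uniformly in the volume, with empty boundary condition, and in infinite volume. We also obtain a gap for the slower Metropolis dynamics, which is the one used in simulations.

Condition \eqref{PY} is the Procacci--Yuhjtman condition for convergence of the Mayer series \cite{PY}. It contains $e^{B}$ where \eqref{LAHT} contains $e^{2B}$. For a locally stable potential one can take $B=L/2$, so at low temperature it is also much weaker than the condition of \cite{BGP}. We explain in Section~\ref{s6} that $e^{B}$ corresponds to the end of the dilute phase, and that $e^{2B}$ is optimal for a universal bound on the gap.

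For the proof, we turn the attraction into random edges between the particles, in the spirit of Hill's physical clusters \cite{Hill} and of the Fortuin--Kasteleyn representation \cite{ES}. The connected components form a purely repulsive gas. Hence a dynamics which creates and deletes whole components has a gap, by a coupling argument of the kind used in \cite{FFG,Wu,CGG}. The main step is to compare its Dirichlet form $\QQ$ with the Dirichlet form $\EE$ of \eqref{gen}. A comparison of polymer and single-site dynamics on graphs, with a polynomial loss, appears in \cite{CGG}; we can afford no loss in the volume. We delete just one particle of a component and estimate the remaining fragments by $\QQ$ itself. This gives $\sqrt\QQ\le\sqrt\EE+\sqrt{\theta\QQ}$ with $\theta<1$. The particle is chosen with a bias $e^{E}$, which cancels the unbounded birth rate. This is an averaged form of Ruelle's choice of a particle of energy at least $-2B$ in the Kirkwood--Salsburg equations \cite{Ru69}. To reach \eqref{PY}, we delete a whole piece of the component, cut out by a randomly shifted grid.

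Section~\ref{s2} introduces the Gibbs measures and their clusters, and Section~\ref{s3} the dynamics. The two theorems are stated and proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains consequences, an example, and open problems.

\section{Gibbs measures and their clusters}\label{s2}

A pair potential is an even Borel function $\phi:\R^d\to\R\cup\{+\infty\}$, and we exclude the trivial case $\phi=0$ a.e. Put $\phi_\pm:=\max\{\pm\phi,0\}$. For an even function $f$ and disjoint finite sets $\xi,\eta\subset\R^d$, we write
\[
f(\xi,\eta):=\sum_{x\in\xi,\,y\in\eta}f(x-y),\qquad U(\xi):=\sum_{\{x,y\}\subset\xi}\phi(x-y).
\]
The following two conditions are assumed throughout.

(S) (Stability) There is $B\ge0$ such that $U(\xi)\ge-B|\xi|$ for all finite $\xi$.

(I) (Integrability) $\int|e^{-\phi}-1|\,dx<\infty$.

\noindent In Section~\ref{s5} we also need Ruelle's conditions \cite{Ru70}. Let $\Delta_i:=i+[0,1)^d$ and $n_i(\xi):=|\xi\cap\Delta_i|$ for $i\in\Z^d$.

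(SS) (Superstability) There are $a_1>0$ and $a_2\ge0$ such that $U(\xi)\ge a_1\sum_in_i(\xi)^2-a_2|\xi|$ for all finite $\xi$.

(LR) (Lower regularity) The numbers $\Psi_j:=\sup\{\phi_-(x-y):x\in\Delta_0,\ y\in\Delta_j,\ x\ne y\}$ are summable over $j\in\Z^d$.

\noindent We use the constants
\[
C_\pm:=\int(1-e^{-\phi_\pm})\,dx,\qquad C:=C_++C_-,\qquad J:=\int\phi_-\,dx.
\]
Thus $C=\int(1-e^{-|\phi|})\,dx$ and $C_++J\le\int|e^{-\phi}-1|\,dx$.

For a bounded Borel set $\La$, let $\lambda=\sum_{n\ge0}\frac{z^n}{n!}\,dx_1\dotsm dx_n$ be the Lebesgue--Poisson measure on the finite subsets of $\La$. The Gibbs measure with empty boundary condition is $\mu_\La:=Z_\La^{-1}e^{-U}\lambda$. Recall that, for $f\ge0$,
\begin{equation}\label{minlos}
\int\lambda(d\ga)\sum_{\xi\subset\ga}f(\xi,\ga\setminus\xi)=\iint\lambda(d\xi)\,\lambda(d\ga)\,f(\xi,\ga).
\end{equation}

Fix a parameter $s>0$ and set
\[
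p:=1-e^{-(1+s)\phi_-},\qquad v:=\phi_++s\phi_-\ge0,
\]
so that $e^{-\phi}(1-p)=e^{-v}$. Sample $\ga$ from $\mu_\La$, and join each pair $\{x,y\}\subset\ga$ independently with probability $p(x-y)$. Let $G$ be the resulting graph and $\Ex$ the expectation. The density of $G$ is $Z_\La^{-1}w(G)$, where $w(G)$ is a product over all pairs of vertices:
\begin{equation}\label{w}
\text{a non-edge contributes }e^{-v},\quad\text{an edge contributes }e^{-v}\big(e^{(1+s)\phi_-}-1\big).
\end{equation}
The connected components of $G$ are called \emph{clusters}, and $\sum_A$ denotes summation over them. We use the same letter for a graph and its vertex set, and $G-S$ is $G$ with the vertices of $S$ deleted. Define a finite measure $\kappa$ on nonempty connected graphs with vertices in $\La$ by
\[
\int f\,d\kappa:=\int\lambda(d\xi)\sum_{A\text{ connected graph on }\xi}w(A)f(A).
\]
The vertex set has distribution $e^{-U(\xi)}q(\xi)\lambda(d\xi)$ under $\kappa$, where $q(\xi)$ is the probability that the random edges make $\xi$ connected.

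Formula \eqref{minlos} gives the following \emph{insertion rule}. To compute the expectation of a sum over sets of vertices of $G$, we may take the expectation over the graph $G'$ which remains after their deletion, integrate the deleted vertices against $\lambda$, sum over the edges which touch them, and multiply by $w(G)/w(G')$. For example,
\begin{equation}\label{mecke}
\Ex\sum_Af(A,G-A)=\Ex\int\kappa(dA)\,e^{-v(A,\ga)}f(A,G).
\end{equation}
So the clusters repel each other.

For $n\ge1$ and $\eps>0$, put
\[
r_n:=\frac{z^n}{(n-1)!}\int_{(\R^d)^{n-1}}(e^{-U}q)(\{0,x_2,\dots,x_n\})\,dx_2\dotsm dx_n,
\]
\[
\rho:=\sum_nr_n,\qquad\chi:=\sum_nnr_n,\qquad\rho_\eps:=\sum_ne^{\eps n}r_n .
\]
These numbers do not depend on $\La$, and they are nondecreasing in $s$. For $f\ge0$,
\begin{equation}\label{root}
\int_{|A|=n}\kappa(dA)\sum_{x\in A}f(x)\le r_n\int_{\R^d}f\,dx .
\end{equation}

\begin{lemma}\label{tree}
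Let $P\ge\int p\,dx$ and $ze^BP<1/e$. Define $\tau\in[0,1)$ by $\tau e^{-\tau}=ze^BP$, and put $R:=ze^{B+\tau}$, so that $RP=\tau$. Then
\[
\rho\le R,\qquad\chi\le R/(1-\tau),\qquad\rho_\eps<\infty\ \text{ for some }\eps>0.
\]
Moreover, the correlation functions of $\mu_\La$ satisfy $k_\La(\eta)\le R^{|\eta|}$.
\end{lemma}

\begin{proof}
Bound $q(\xi)$ by the sum, over all trees on $\xi$, of the product of $p$ over the edges. Then (S) and Cayley's formula give $r_n\le\frac{n^{n-1}}{n!}(ze^B)^nP^{n-1}$. The series $\sum_n\frac{n^{n-1}}{n!}t^n$ has radius of convergence $1/e$ and is inverse to $\tau\mapsto\tau e^{-\tau}$. This gives the first three claims.

Next, $k_\La(\eta)=Z_\La^{-1}z^{|\eta|}\int e^{-U(\eta\cup\ga)}\lambda(d\ga)$. Write the integrand as the sum of $w$ over all graphs on $\eta\cup\ga$, and let $\xi\subset\ga$ be the set of points connected to $\eta$. Bound the factors $e^{-v}$ between $\eta\cup\xi$ and $\ga\setminus\xi$ by $1$. The integral over $\ga\setminus\xi$ then cancels $Z_\La$, so $k_\La(\eta)$ is at most
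\[
z^{|\eta|}\int\lambda(d\xi)\,e^{B|\eta\cup\xi|}\sum_{\text{forests on $\eta\cup\xi$ rooted at }\eta}\ \prod_{\text{edges}}p .
\]
This factorizes over the roots, and each root contributes at most $R$.
\end{proof}

Under the hypothesis of Lemma~\ref{tree}, the law of $\ga\cap\Delta$ has a density at most $R^{|\eta|}$, for any bounded $\Delta$. By weak compactness, every sequence of volumes exhausting $\R^d$ has a subsequence along which $\mu_\La$ converges on all bounded local measurable functions. We call any limit $\mu$ a \emph{limiting Gibbs measure}. Under \eqref{LAHT}, this is the measure of \cite{FKL}. The correlation functions converge weakly-$*$, so $\mu$ obeys the same bound $R^{|\eta|}$. It also satisfies the Georgii--Nguyen--Zessin identity
\begin{equation}\label{GNZ}
\int\mu(d\ga)\sum_{x\in\ga}f(x,\ga\setminus x)=\int\mu(d\ga)\int z\,dx\,e^{-E(x,\ga)}f(x,\ga).
\end{equation}
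Indeed, \eqref{GNZ} holds for $\mu_\La$ with $x\in\La$. It suffices to test it on $f(x,\ga)=f_1(x)\exp[-\sum_{y\in\ga}f_2(y)]$, with $f_1,f_2\ge0$ continuous and compactly supported. By (I), both sides are then dominated series of integrals of the correlation functions against $L^1$ functions, so we may pass to the limit.

\section{Glauber, Metropolis and cluster dynamics}\label{s3}

Let $D_x^-F(\ga):=F(\ga\setminus x)-F(\ga)$ and $D_x^+F(\ga):=F(\ga\cup x)-F(\ga)$. The Dirichlet forms of the Glauber and Metropolis dynamics are
\begin{align*}
\EE(F)&:=\int\mu(d\ga)\sum_{x\in\ga}(D_x^-F)^2,\\
\MM(F)&:=\int\mu(d\ga)\sum_{x\in\ga}\min\{1,e^{E(x,\ga\setminus x)}\}(D_x^-F)^2\\
&\phantom{:}=\int\mu(d\ga)\int z\,dx\,\min\{1,e^{-E(x,\ga)}\}(D_x^+F)^2 .
\end{align*}
Clearly $\MM\le\EE$. Here $\mu$ is either $\mu_\La$, in which case $x\in\La$, or a limiting Gibbs measure. In the latter case, as in \cite{KL,FKL}, the forms are defined on bounded continuous cylinder functions and then closed in $L^2(\mu)$. They are closable by \eqref{GNZ} and Fatou's lemma.

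We denote by $\gap(\EE)$ the largest $\sigma\ge0$ such that $\sigma\Var_{\mu_\La}F\le\EE(F)$ for all $\La$ and all bounded measurable $F$. We define $\gap(\MM)$ in the same way.

\begin{lemma}\label{infinite}
Assume the hypothesis of Lemma~\ref{tree}, and let $\mu$ be a limiting Gibbs measure. Then $\gap(\EE)\Var_\mu F\le\EE(F)$ on the domain of $\EE$, and likewise for $\MM$. Consequently,
\[
\|e^{-tH}F-\mu(F)\|_{L^2(\mu)}\le e^{-t\gap(\EE)}\|F-\mu(F)\|_{L^2(\mu)},\qquad F\in L^2(\mu).
\]
\end{lemma}

\begin{proof}
It suffices to show that the variance and both forms converge with $\mu_\La$ when $F$ is bounded and local. This is clear for the variance. The function $\sum_x(D_x^-F)^2$ is local and bounded in $L^2(\mu_\La)$ by Lemma~\ref{tree}, which settles $\EE$. In the second expression for $\MM$, the variable $x$ ranges over a bounded set. The function $t\mapsto\min\{1,e^{-t}\}$ is $1$-Lipschitz with values in $[0,1]$. Hence, if we omit from $E(x,\ga)$ the points at distance greater than $r$ from $x$, the error is at most a constant times $R\int_{|y|>r}\min\{1,|\phi(y)|\}\,dy$. This tends to $0$ as $r\to\infty$, uniformly in $\La$, and the truncated integrand is bounded and local.
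\end{proof}

From now until the end of Section~\ref{s5}, $\La$ is fixed and $F$ is a bounded measurable function of $\ga$. No constant will depend on $\La$ or $F$. Put $\nabla_SF(\ga):=F(\ga)-F(\ga\setminus S)$. For a measurable set $\mathcal A$ of connected graphs, define
\[
\QQ_{\mathcal A}(F):=\Ex\sum_{A\in\mathcal A}(\nabla_AF)^2,
\]
where the sum is over the clusters of $G$ which belong to $\mathcal A$. We write $\QQ$ if there is no restriction, and $\QQ_{\le n}$ if the restriction is $|A|\le n$. Note that $\QQ(F)\le4\|F\|_\infty^2\,\Ex|\ga|<\infty$.

\begin{lemma}\label{clustergap}
If $\chi\int(1-e^{-v})\,dx\le\delta<1$, then $(1-\delta)\Var_{\mu_\La}F\le\QQ(F)$.
\end{lemma}

\begin{proof}
Consider the jump process on finite families $\Xi$ of connected graphs in which each member dies at rate $1$, and $A$ is born at rate $e^{-v(A,\Xi)}\kappa(dA)$. Here $v(A,\Xi):=\sum_{A'\in\Xi}v(A,A')$. The total birth rate is bounded. By \eqref{mecke}, the law of the family of clusters of $G$ is reversible. Bounded functions $f$ lie in the domain of the generator, and the Dirichlet form is $\Ex\sum_A(f(\Xi)-f(\Xi\setminus\{A\}))^2$.

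Couple two copies so that common members die together and births are shared at the maximal rate. Let $D:=\sum_{A\in\Xi\triangle\Xi'}|A|$. We have
\[
|e^{-v(A,\Xi)}-e^{-v(A,\Xi')}|\le\sum_{A'\in\Xi\triangle\Xi'}\sum_{y\in A'}\sum_{x\in A}(1-e^{-v(x-y)}).
\]
Multiply by $|A|$ and integrate against $\kappa$. By \eqref{root}, births increase $D$ at mean rate at most $\delta D$, while deaths decrease it at mean rate $D$. Since $D\ge1$ when $\Xi\ne\Xi'$, the semigroup $P_t$ satisfies
\[
|P_tf(\Xi)-P_tf(\Xi')|\le2\|f\|_\infty e^{-(1-\delta)t}D(\Xi,\Xi').
\]
As $\Ex|\ga|^2<\infty$, it follows that $\Var(P_tf)=O(e^{-2(1-\delta)t})$ as $t\to\infty$. Therefore the spectral measure of $f-\Ex f$ is supported in $[1-\delta,\infty)$. Now take $f(\Xi)=F(\ga)$, where $\ga$ is the union of the vertex sets.
\end{proof}

\section{Spectral gap for stable potentials}\label{s4}

\begin{theorem}\label{thmA}
Assume {\rm(S)}, {\rm(I)} and $\frac32ze^BJ<1/e$. Define $\tau\in[0,1)$ by $\tau e^{-\tau}=\frac32ze^BJ$, and put
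\[
\delta:=\frac{ze^{B+\tau}(C_++J/2)}{1-\tau},\qquad\theta:=\frac92\,ze^{2B+\tau/3}J .
\]
If $\delta<1$ and $\theta<1$, then
\[
\gap(\EE)\ge(1-\delta)(1-\sqrt\theta)^2,\qquad\gap(\MM)\ge\frac{(1-\delta)(1-\sqrt\theta)^2}{9e^{2B}}.
\]
The same bounds hold for every limiting Gibbs measure. In particular, $\gap(\EE)\ge1/5000$ if $ze^{2B}(C_++J)\le1/(2e)$, and hence under \eqref{LAHT}.
\end{theorem}

We first prove a lemma on splitting a cluster, in a form which also serves in Section~\ref{s5}. Let $\Pi$ be a partition of $\R^d$ into \emph{cells}, which are either single points or the cubes of a grid. Put
\[
\psi(x,y):=\phi_-(x-y)\,\one\{x,y\text{ lie in different cells}\},
\]
\[
\psi(S,T):=\sum_{x\in S,\,y\in T}\psi(x,y),\qquad b(S):=\sum_{x\in S}\int_{\R^d}\psi(x,y)\,dy.
\]
If we erase the edges of a cluster $A$ which join different cells, it falls into connected \emph{pieces}. The symbol $\sum_S$ denotes summation over the pieces of $A$. For a piece $S$, let $\mathcal T(S,A)$ be the set of components of $A-S$, and let $m(S,A)$ be their number. Contract each piece to a point and choose a spanning tree of the resulting connected graph. Then $m(S,A)$ is at most the degree of $S$ in this tree. So, if $A$ has $N$ pieces,
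\begin{equation}\label{deg}
\sum_Sm(S,A)\le2N-2 .
\end{equation}

Let $u(S,T)\ge0$ be a measurable function of two disjoint finite sets, and define
\[
u(S|A):=\prod_{T\in\mathcal T(S,A)}u(S,T),\qquad
\alpha(S,T):=u(S,T)\,e^{-v(S,T)}\big(e^{(1+s)\psi(S,T)}-1\big).
\]
Pairs with $\phi(S,T)=+\infty$ do not occur in graphs of positive weight, and for them we always set $u(S,T)=0$. Let $\kappa_\Pi$ be the restriction of $\kappa$ to graphs contained in one cell.

\begin{lemma}\label{split}
{\rm i)} For any measurable $\Phi\ge0$,
\[
\Ex\sum_A\sum_Su(S|A)\Phi(\ga\setminus S,S)=\Ex\int\kappa_\Pi(dS)\,\Phi(\ga,S)\prod_T\big(\alpha(S,T)+e^{-v(S,T)}\big),
\]
where the product is over all clusters $T$ of $G$.

{\rm ii)} Assume that $\rho<\infty$ and
\begin{equation}\label{star}
\alpha(S,T)\le1-e^{-s\psi(S,T)}\qquad\text{for all }S,T.
\end{equation}
Then $\alpha(S,T)+e^{-v(S,T)}\le1$. Moreover, for any measurable $h\ge0$ and any $n\le\infty$,
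\begin{multline}\label{splitineq}
\Ex\sum_{A:\,|A|\le n}\frac1{|A|}\sum_Sh(S)u(S|A)\big(F(\ga\setminus S)-F(\ga\setminus A)\big)^2\\
\le\Ex\sum_{A:\,|A|\le n-1}(\nabla_AF)^2\,\frac1{|A|}\sum_{y\in A}\Theta(y),
\end{multline}
where $\Theta(y):=s\int\kappa_\Pi(dS)\,h(S)\,e^{s\rho b(S)}\psi(S,y)$.
\end{lemma}

\begin{proof}
i) A set $S$ is a piece exactly when it lies in one cell, induces a connected graph, and has no edge to another vertex of that cell. Apply the insertion rule with $G'=G-S$. The clusters of $G'$ which are joined to $S$ are the members of $\mathcal T(S,A)$. By \eqref{w}, a cluster $T$ which is not joined to $S$ contributes $e^{-v(S,T)}$. If $T$ is joined to $S$, we sum over all nonempty sets of edges from $S$ to the part of $T$ outside the cell of $S$. Together with the factor $u(S,T)$, this sum equals $\alpha(S,T)$. Summing over the two alternatives for every $T$ gives the formula.

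ii) The first claim follows from $v(S,T)\ge s\psi(S,T)$. Enumerate $\mathcal T(S,A)$ as $T_1,\dots,T_m$ by any measurable rule, and put $\ga_i:=\ga\setminus(S\cup T_1\cup\dots\cup T_{i-1})$. Since $\sum_i|T_i|\le|A|$, the Cauchy--Schwarz inequality gives
\[
\frac1{|A|}\big(F(\ga\setminus S)-F(\ga\setminus A)\big)^2
=\frac1{|A|}\Big(\sum_i\nabla_{T_i}F(\ga_i)\Big)^2\le\sum_i\frac{(\nabla_{T_i}F(\ga_i))^2}{|T_i|}.
\]
We enlarge the last sum by allowing any $T\in\mathcal T(S,A)$ in place of $T_i$, and any family $\mathcal R\subset\mathcal T(S,A)\setminus\{T\}$ in place of $\{T_1,\dots,T_{i-1}\}$. Note that $|T|\le n-1$.

Apply the insertion rule, with $G'$ obtained from $G$ by deleting $S$ and all members of $\mathcal R$. Then $T$ is a cluster of $G'$, and $\nabla_TF$ is evaluated at the vertex set of $G'$. The piece $S$ is integrated against $\kappa_\Pi$. A family $\mathcal R$ with $j$ members is integrated against $\kappa^{\otimes j}/j!$. As in i), the pairs between $S$ and the other vertices, together with $u(S|A)$, give the following factors:
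\begin{itemize}
\item $\alpha(S,T)$ for the cluster $T$;
\item $\alpha(S,T')$ for each $T'\in\mathcal R$;
\item $\alpha(S,T')+e^{-v(S,T')}\le1$ for each cluster $T'\ne T$ of $G'$, after summing over the two alternatives.
\end{itemize}
The remaining pairs in $w(G)/w(G')$ are those between a member of $\mathcal R$ and either another member or $G'$. They are non-edges, so they contribute at most $1$. Hence the left hand side of \eqref{splitineq} is at most
\[
\Ex\sum_{T:\,|T|\le n-1}\frac{(\nabla_TF)^2}{|T|}\int\kappa_\Pi(dS)\,h(S)\,\alpha(S,T)\exp\Big[\int\alpha(S,T')\,\kappa(dT')\Big].
\]
By \eqref{star}, $\alpha\le s\psi$. By \eqref{root}, the exponent is therefore at most $s\rho b(S)$, and \eqref{splitineq} follows.
\end{proof}

The third factor in the list is the reason for taking $s>0$. An inserted piece can attach itself to any subfamily of the existing clusters, and the extra repulsion $s\phi_-$ pays for the sum over these subfamilies. Put $c:=(1+s)/s$. By concavity,
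\begin{equation}\label{conc}
c^{-1}\big(1-e^{-(1+s)t}\big)\le1-e^{-st},\qquad t\ge0.
\end{equation}

\begin{lemma}\label{particle}
Assume that $\rho<\infty$. Let $K\ge-B$, and suppose that $U(A)\ge K|A|$ for all $A\in\mathcal A$. Put $\theta_K:=c^2szJ\,e^{s\rho J-2K}$. Then
\begin{equation}\label{step}
\QQ_{\mathcal A}(F)^{1/2}\le\min\{\EE(F),\,c^2e^{2B}\MM(F)\}^{1/2}+\big(\theta_K\QQ(F)\big)^{1/2}.
\end{equation}
Furthermore, for each $n$ there is a constant $M_n<\infty$ such that $\QQ_{\le n}\le M_n\MM$.
\end{lemma}

\begin{proof}
Let the cells be points. Then the pieces are single vertices, $\psi=\phi_-$, and $\kappa_\Pi$ is $z\,dx$ on $\La$. Choose $u(x,T):=c^{-1}e^{\phi(x,T)}$. Since $\phi-v=-(1+s)\phi_-$, we have
\[
\alpha(x,T)\le c^{-1}\big(1-e^{-(1+s)\phi_-(x,T)}\big),
\]
so \eqref{star} holds by \eqref{conc}. Now $u(x|A)=c^{-m(x,A)}e^{E(x,A\setminus x)}$ and $\sum_{x\in A}E(x,A\setminus x)=2U(A)$. By Jensen's inequality and \eqref{deg},
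\[
\sum_{x\in A}u(x|A)\ge|A|\,c^{-2}e^{2U(A)/|A|}\ge|A|\,c^{-2}e^{2K},\qquad A\in\mathcal A.
\]
Let $\pi(\cdot|A)$ be the probability on the vertices of $A$ proportional to $u(\cdot|A)$. Then
\begin{equation}\label{pi}
\pi(x|A)\le\min\big\{1,\ c^2e^{-2K}u(x|A)/|A|\big\}.
\end{equation}
By Minkowski's inequality, $\QQ_{\mathcal A}(F)^{1/2}\le I_1^{1/2}+I_2^{1/2}$, where
\begin{align*}
I_1&:=\Ex\sum_{A\in\mathcal A}\sum_{x\in A}\pi(x|A)(D_x^-F)^2,\\
I_2&:=\Ex\sum_{A\in\mathcal A}\sum_{x\in A}\pi(x|A)\big(F(\ga\setminus x)-F(\ga\setminus A)\big)^2 .
\end{align*}
For $h=1$ we have $\Theta\le szJe^{s\rho J}$. So \eqref{pi} and \eqref{splitineq} give $I_2\le\theta_K\QQ(F)$.

Clearly $I_1\le\EE(F)$. To compare $I_1$ with $\MM$, use $\pi\le1$ when $E(x,\ga\setminus x)\ge0$. Otherwise use $\pi\le c^2e^{2B}u$ and Lemma~\ref{split}~i), where the product is at most $1$. We get
\begin{align*}
I_1&\le\Ex\sum_{x\in\ga}\one_{\{E(x,\ga\setminus x)\ge0\}}(D_x^-F)^2+c^2e^{2B}\,\Ex\int_\La z\,dx\,\one_{\{E(x,\ga)<0\}}(D_x^+F)^2\\
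&\le c^2e^{2B}\MM(F).
\end{align*}
This proves \eqref{step}.

If $\mathcal A=\{|A|\le n\}$ and $K=-B$, then \eqref{splitineq} even gives $I_2\le\theta_{-B}\QQ_{\le n-1}(F)$. As $\QQ_{\le0}=0$, the last claim follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $s=1/2$, so that $c=3$. Then $\int p\,dx\le\frac32J$ and $\int(1-e^{-v})\,dx\le C_++J/2$. Lemma~\ref{tree} with $P=\frac32J$ gives
\[
\chi\int(1-e^{-v})\,dx\le\delta,\qquad s\rho J\le\tau/3 .
\]
In particular $\theta_{-B}\le\theta$. By (S), we may apply \eqref{step} to all clusters with $K=-B$. Since $\QQ(F)$ is finite, we obtain
\[
(1-\sqrt\theta)^2\QQ(F)\le\min\{\EE(F),\,9e^{2B}\MM(F)\}.
\]
Lemmas~\ref{clustergap} and~\ref{infinite} now give the stated bounds.

Finally, let $ze^{2B}(C_++J)\le1/(2e)$. Then $\tau e^{-\tau}\le3/(4e)$, so $\tau<0.43$. Hence
\[
\delta\le\frac{e^{0.43}}{0.57\cdot2e}<\frac12,\qquad\theta\le\frac9{4e}\,e^{0.43/3}<0.96,
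\]
and $\frac12(1-\sqrt{0.96})^2>1/5000$.
\end{proof}

\section{Spectral gap for superstable potentials}\label{s5}

\begin{theorem}\label{thmB}
Assume {\rm(I)}, {\rm(SS)} and {\rm(LR)}, and let $B$ be any constant for which {\rm(S)} holds. If
\begin{equation}\label{range}
z\,C\,e^{B+C_-/C}<1,
\end{equation}
then $\gap(\EE)\ge\gap(\MM)>0$. Limiting Gibbs measures exist, and for each of them the Glauber and Metropolis dynamics have a spectral gap. In particular, this holds under \eqref{PY}.
\end{theorem}

Lemma~\ref{particle} handles clusters of high energy at any activity for which $\rho<\infty$, because $\theta_K\to0$ as $K\to\infty$. The other clusters have bounded mean local density by (SS). We cut them along a coarse grid.

\begin{lemma}\label{cell}
Assume {\rm(SS)}, {\rm(LR)}, and $\rho_\eps<\infty$ for some $\eps>0$. Let $K>0$ and $\mathcal A:=\{A:U(A)<K|A|\}$. Then there is a constant $M<\infty$ such that
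\[
\QQ_{\mathcal A}(F)\le M\MM(F)+\tfrac14\QQ(F).
\]
\end{lemma}

\begin{proof}
By (SS), every $A\in\mathcal A$ satisfies $\sum_in_i(A)^2\le L|A|$, where $L:=(K+a_2)/a_1$. We will choose two large integers $\ell$ and $k$. For $t\in\{0,\dots,\ell-1\}^d$, let $\Pi_t$ be the partition into the cubes $t+\ell i+[0,\ell)^d$, $i\in\Z^d$. Write $\langle\cdot\rangle$ for the uniform average over $t$.

The cubes $\Delta_i$ and $\Delta_{i+j}$ lie in different cells for a fraction at most $|j|_1/\ell$ of the shifts. By (LR),
\[
\eta_\ell:=\sum_j\Psi_j\min\{1,|j|_1/\ell\}\to0\qquad\text{as }\ell\to\infty .
\]
Using $\sum_in_in_{i+j}\le\sum_in_i^2$, we get, for $x\in\R^d$ and $A\in\mathcal A$,
\begin{equation}\label{avg}
\Big\langle\int\psi(x,y)\,dy\Big\rangle\le\eta_\ell,\qquad
\Big\langle\sum_S\psi(S,A\setminus S)\Big\rangle\le\eta_\ell L|A| .
\end{equation}
Call a piece \emph{small} if it has at most $k$ vertices. Let $n_*$ be the number of vertices of $A$ in the other pieces. For every $t$ and $A\in\mathcal A$,
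\begin{equation}\label{large}
n_*\le\frac1k\sum_{\Delta\in\Pi_t}|A\cap\Delta|^2\le\frac{\ell^dL}k\,|A| .
\end{equation}

\smallskip\noindent{\it Step 1: The weights.}
Put $c_1:=2c$ and
\[
u(S,T):=c_1^{-1}e^{-(1+s)\psi(S,T)},\qquad h(S):=\one_{\{|S|\le k\}}\,e^{\eps|S|-s\rho b(S)} .
\]
Then $\alpha(S,T)=c_1^{-1}e^{-v(S,T)}(1-e^{-(1+s)\psi(S,T)})$, so \eqref{star} holds by \eqref{conc}. Since $(1+s)/c_1=s/2$, we also have
\begin{equation}\label{half}
\alpha(S,T)+e^{-v(S,T)}\le e^{-v(S,T)}\Big(1+\frac s2\psi(S,T)\Big)\le e^{-v'(S,T)},
\end{equation}
where $v':=\phi_++\frac s2\phi_-$. By \eqref{root} and \eqref{avg},
\begin{equation}\label{Theta}
\langle\Theta(y)\rangle\le s\rho_\eps\Big\langle\int\psi(x,y)\,dx\Big\rangle\le s\rho_\eps\eta_\ell .
\end{equation}

\smallskip\noindent{\it Step 2: Their total mass.}
Let $A\in\mathcal A$. For a small piece $S$, we have $c_1^2h(S)u(S|A)=e^{X_S}\ge X_S$, where
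\[
X_S:=\eps|S|-s\rho b(S)-(1+s)\psi(S,A\setminus S)+(2-m(S,A))\log c_1 .
\]
At most $n_*$ pieces are not small. So, by \eqref{deg}, the sum of $2-m(S,A)$ over the small pieces is at least $-2n_*$. Therefore
\[
c_1^2\sum_Sh(S)u(S|A)\ge\eps|A|-(\eps+2\log c_1)n_*-s\rho b(A)-(1+s)\sum_S\psi(S,A\setminus S).
\]
Choose first $\ell$, and then $k$, so large that
\[
(s\rho+(1+s)L)\eta_\ell\le\frac\eps4,\qquad
\frac{2c_1^2}\eps\,s\rho_\eps\eta_\ell\le\frac18,\qquad
(\eps+2\log c_1)\frac{\ell^dL}k\le\frac\eps4 .
\]
Averaging over $t$ and using \eqref{avg} and \eqref{large}, we obtain
\[
\Big\langle\sum_Sh(S)u(S|A)\Big\rangle\ge\frac{\eps|A|}{2c_1^2},\qquad A\in\mathcal A.
\]

\smallskip\noindent{\it Step 3: The comparison.}
By Step 2 and the inequality $(a+b)^2\le2a^2+2b^2$, we have $\QQ_{\mathcal A}(F)\le2I_1+2I_2$, where
\begin{align*}
I_1&:=\frac{2c_1^2}\eps\Big\langle\Ex\sum_A\frac1{|A|}\sum_Sh(S)u(S|A)(\nabla_SF)^2\Big\rangle,\\
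I_2&:=\frac{2c_1^2}\eps\Big\langle\Ex\sum_A\frac1{|A|}\sum_Sh(S)u(S|A)\big(F(\ga\setminus S)-F(\ga\setminus A)\big)^2\Big\rangle .
\end{align*}
The law of $G$ does not depend on $t$. Hence \eqref{splitineq}, \eqref{Theta} and the choice of $\ell$ give $I_2\le\QQ(F)/8$.

In $I_1$ we drop the factor $1/|A|$. Lemma~\ref{split}~i) and \eqref{half} give
\begin{equation}\label{I1}
I_1\le\frac{2c_1^2e^{\eps k}}\eps\int\mu_\La(d\ga)\int_{1\le|\xi|\le k}\lambda(d\xi)\,e^{-U(\xi)}q(\xi)\,e^{-v'(\xi,\ga)}\big(F(\ga\cup\xi)-F(\ga)\big)^2 .
\end{equation}
Let a prime mark the objects built with $s/2$ in place of $s$; this agrees with the definition of $v'$. We have $p\le2p'$. There are at most $k^k$ trees on $\xi$, and the product of $p'$ over any one of them is at most $q'(\xi)$. So $q(\xi)\le(2k)^kq'(\xi)$ for $|\xi|\le k$. By \eqref{mecke} for the parameter $s/2$, the double integral in \eqref{I1} is therefore at most $(2k)^k\QQ'_{\le k}(F)$. Since $\rho'\le\rho<\infty$, Lemma~\ref{particle} applies with the parameter $s/2$ and gives $\QQ'_{\le k}\le M_k'\MM$. The form $\MM$ does not depend on $s$, so the lemma is proved.
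\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $P:=\int p\,dx$ and $V:=\int(1-e^{-v})\,dx$. By dominated convergence, $P\to C_-$ and $V\to C_+$ as $s\downarrow0$. By \eqref{range}, we can fix $s>0$ so small that
\[
ze^{B+\tau_0}(P+V)<1,\qquad\text{where }\tau_0:=P/(P+V)\le1 .
\]
If $P>0$, this says that $ze^BP<\tau_0e^{-\tau_0}\le1/e$. So Lemma~\ref{tree} applies with $\tau\le\tau_0$, and this is also true if $P=0$. It follows that $R(P+V)<1$, that is, $RV<1-\tau$. Hence $\delta:=\chi V<1$, and $\rho_\eps<\infty$ for some $\eps>0$.

Choose $K>0$ with $\theta_K\le1/8$. By \eqref{step}, the clusters with $U(A)\ge K|A|$ contribute at most $2c^2e^{2B}\MM(F)+\frac14\QQ(F)$ to $\QQ(F)$. By Lemma~\ref{cell}, the other clusters contribute at most $M\MM(F)+\frac14\QQ(F)$. Since $\QQ(F)$ is finite, Lemma~\ref{clustergap} gives
\[
(1-\delta)\Var_{\mu_\La}F\le\QQ(F)\le2\big(2c^2e^{2B}+M\big)\MM(F).
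\]
Lemma~\ref{infinite} completes the proof.
\end{proof}

\section{Concluding remarks and open problems}\label{s6}

Let us first note three consequences of $\sigma:=\gap(\MM)>0$.
\begin{itemize}
\item For bounded local $F$,
\[
\Var_\mu F\le\frac z\sigma\int\mu(d\ga)\int(D_x^+F)^2\,dx.
\]
Up to the constant, this is the Poincar\'e inequality of a Poisson process. The unbounded factor $e^{-E}$ does not appear.
\item The death rates $e^{tE(x,\ga\setminus x)}$, $t\in[0,1]$, dominate the Metropolis rate. So the whole family of Glauber dynamics considered in \cite[Section~6]{FKL} has a spectral gap.
\item Start the Metropolis process in $\La$ from the empty configuration, which has probability $1/Z_\La$. Its total variation distance from $\mu_\La$ at time $t$ is at most
\[
\tfrac12Z_\La^{1/2}e^{-\sigma t}\le\tfrac12\exp\big[\tfrac12ze^B|\La|-\sigma t\big].
\]
Thus continuous-time grand canonical Monte Carlo for the Lennard-Jones gas equilibrates in time $O(|\La|)$ in the region \eqref{range}.
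\end{itemize}

Next, replace $\phi$ by $\beta\phi$ with $\beta\ge1$, and write $z=e^{\beta\nu}$. Let $e_\infty:=\inf_{\xi\ne\varnothing}U(\xi)/|\xi|$ be the ground state energy per particle of $\phi$. For $\beta\phi$ we can take $B=-\beta e_\infty$, and $\int(1-e^{-\beta|\phi|})\,dx\le\beta C$. So Theorem~\ref{thmB} gives a gap for all chemical potentials
\[
\nu<e_\infty-\beta^{-1}\log(e\beta C).
\]
For a class of finite range potentials with attraction, Jansen \cite{Jansen} proved that the density stays bounded away from zero as $\beta\to\infty$ once $\nu\ge e_\infty+\mathrm{const}\cdot\beta^{-1}\log\beta$. For these potentials, Theorem~\ref{thmB} therefore covers the dilute phase up to a window of width $O(\beta^{-1}\log\beta)$.

The different exponents in our two theorems reflect a real effect. Let $d=1$, and let $\phi(x)=-\beta$ for $1\le|x|\le1.1$, $\phi(x)=+\infty$ for all other $|x|\le3$, and $\phi(x)=0$ for $|x|>3$. In a configuration of finite energy, each particle is attracted by at most one other. So we can take $B=\beta/2$, while $C\le6$ and $J=\beta/5$. The interval $\La=[0,2]$ holds at most two particles, and $Z_\La=1+2z+0.095\,z^2e^{2B}$. The test function $\one_{\{\ga\ne\varnothing\}}$ gives
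\[
\gap(\EE)\le\frac{2zZ_\La}{Z_\La-1}\le2z+\frac{22}{ze^{2B}} .
\]
Take $z=e^{-aB}$ with $1<a<2$, and let $\beta\to\infty$. The gap tends to $0$, although $ze^{a'B}(C_++J)\to0$ for every $a'<a$. Hence the exponent $2B$ in the last statement of Theorem~\ref{thmA} cannot be replaced by $a'B$ with $a'<2$. For the same reason, the gap in Theorem~\ref{thmB} has no positive lower bound in terms of $ze^BC$ alone. The slow mode is a bound pair, which is repaired many times before it disappears.

Several questions remain. We do not know whether Theorem~\ref{thmB} holds for all stable potentials, without (SS) and (LR). We have treated the empty boundary condition and its limits only, and we make no claim of uniformity in the boundary condition. Finally, it would be interesting to adapt Lemma~\ref{split} to entropy inequalities, and to the Kawasaki dynamics of \cite{FKL} for an arbitrary stable potential.

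\end{document}
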